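\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\mX{{\mathbb X}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\sD{{\mathscr D}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title[Porous Medium Equations with Measurable Reactions]{On Stochastic Porous Medium Equations with Measurable Reaction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
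We prove that a single real Brownian motion makes the porous medium equation well posed for
every bounded Borel reaction term. More precisely, on the torus of any dimension, for $m\geq2$
and $C^2$ initial values of any sign, the equation
$\dif u=[\Delta(|u|^{m-1}u)+f(u)]\dif t+\dif W$ has a pathwise unique strong solution, and this
solution is stable under bounded $L^1_{\rm loc}$-convergence of $f$. We also show that, for order
preserving stochastic evolution equations in an evolution triple, one positive component of the
noise removes the Osgood condition on a continuous reaction. This covers porous medium and
quasi-linear reaction diffusion equations with Dirichlet boundary conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mT:=\mR^d/\mathbb Z^d$ and $r^{[m]}:=|r|^{m-1}r$. We are concerned with the equation
\begin{equation}\label{porous}
\left\{\begin{array}{l}
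\dif u=\big[\Delta u^{[m]}+f(u)\big]\dif t+\dif W(t)\quad\mbox{on }[0,T]\times\mT,\\
u(0)=u_0\in C^2(\mT),
\end{array}\right.
\end{equation}
where $m\geq 2$, $f:\mR\to\mR$ is bounded and Borel measurable, and $W$ is a real Brownian motion.
Without noise, the spatially constant solutions satisfy $u'=f(u)$, for which both existence and
uniqueness may fail. Non-uniqueness for the porous medium equation with $f(u)=u^\gamma$,
$0<\gamma<1$, is studied in \cite{PV}. With noise, the spatially constant solutions are covered by
the theorem of Zvonkin and Veretennikov \cite{Zv} \cite{Ve}. We ask whether this theorem holds for
Eq.(\ref{porous}) itself. There are two obstacles. The noise acts on one mode only, so Girsanov's
theorem cannot remove $f$. Moreover, the operator degenerates at $u=0$, and the noise drives the
solution through this level.

A second model is posed in a smooth bounded domain $\cO\subset\mR^d$:
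\begin{equation}\label{dirichlet}
\left\{\begin{array}{l}
\dif u=\big[\Delta u^{[m]}+f(t,x,u)\big]\dif t+\sigma(x)\dif W(t),\\
u|_{\p\cO}=0,\quad u(0)=u_0\in L^2(\cO).
\end{array}\right.
\end{equation}
Here $\sigma$ lies between two positive constants, and $f$ is bounded and has an arbitrary modulus
of continuity in $u$.

Equations of this kind are usually treated by the monotonicity method of Pardoux \cite{Pa} and
Krylov-Rozovskii \cite{KR} (cf. \cite{LR}), or by $L^1$-methods (cf. \cite{DGG} \cite{FG}).
Zhang \cite{Zh} combined monotone operators with non-Lipschitz perturbations whose modulus
satisfies an Osgood condition $\int_{0+}\dif r/\rho(r)=\infty$. These arguments remain valid when
the noise vanishes, so they cannot give uniqueness for Eq.(\ref{porous}) or Eq.(\ref{dirichlet}).

Uniqueness produced by the noise is known mainly for semi-linear equations. Gy\"ongy and Pardoux
\cite{GP} treated measurable drifts for the one dimensional heat equation with space-time white
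noise, and Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} reached distributional drifts.
For equations in Hilbert spaces we refer to \cite{DFPR} and to the recent works \cite{ABOS}
\cite{ABGS}. In all of them the leading operator is linear and the noise acts on infinitely many
modes. The closest quasi-linear result known to us is due to Bechtold and Wichmann \cite{BW}. They
constructed solutions of the $p$-Laplace system with a singular reaction translated along a path
with regular local time, and proved uniqueness when the reaction is monotone.

Our first aim, carried out in Section 3, is to remove the Osgood condition for order preserving
equations in an evolution triple (Theorem \ref{th1}). We add a small increasing function to the
Brownian path, and we subtract it. The two resulting approximate solutions enclose every solution,
and by the Cameron-Martin formula their laws are close. Comparison and a change of measure were
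already combined in \cite{GP}. The difference is that our change of measure does not remove the
reaction, which is why one Brownian motion suffices. A related selection by spatially constant
noise is known for mean curvature flow \cite{SY}.

Our second and main aim is to prove that \emph{for every bounded Borel $f$, Eq.(\ref{porous}) has
a strong solution, which is pathwise unique among all bounded weak solutions}
(Theorem \ref{main}). The difficulty is to show that a small additional drift still orders the
solutions when $f$ has no continuity (Theorem \ref{comp}). We compare $u(t,x)$ with $v(t,x')$ for
all $x-x'$ in a slowly shrinking ball. Near the boundary of the ball our barrier is steep, and the
shrinking dominates $f$. In the interior we average $f$ by a Zvonkin transform, at a scale adapted
to the gap between $u$ and $v$. This transform creates a term of size $|u|^{m-1}|\nabla u|^2$.
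Near $u=0$ the degeneracy allows us to absorb it, and away from $u=0$ parabolic regularity allows
us to avoid it. Several classical tools enter: doubling of variables \cite{CIL}, suprema over
shrinking balls \cite{CV}, the treatment of the parabolic dissipation by Chen and Perthame
\cite{CP}, and intrinsic scaling \cite{Di}. The deterministic estimates are prepared in Section 4,
and the proof is given in Section 5.

Finally, Section 6 applies Theorem \ref{th1} to Eq.(\ref{dirichlet}) and to reaction diffusion
equations with multiplicative noise.

\section{Framework and Preliminaries}

Fix $T>0$ and $K\geq1$. Let $(\Omega,\cF,(\cF_t),P)$ be a stochastic basis satisfying the usual
conditions, and $W=(W_1,W_2,\cdots)$ a cylindrical $(\cF_t)$-Wiener process on $l^2$. When only one
Brownian motion is present, we write $W$ for $W_1$. A solution is called \emph{strong} if it is a
non-anticipating functional $U(W)$ of $W$. \emph{Pathwise uniqueness} means that any two solutions
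on the same stochastic basis, with the same $W$ and the same initial value, coincide. By $c_0$ we
denote constants which depend only on the fixed data. In particular, they depend on the reaction
only through its bound $K$.

Let $h(t)=\int_0^th'(s)\dif s$ with $h'\in L^2(0,T)$, and let $W+h$ be obtained by adding $h$ to
$W_1$. The Cameron-Martin formula reads
\begin{equation}\label{CM}
\mE\Phi(W+h)=\mE\big(\cE_h\Phi(W)\big),\qquad
\cE_h:=\exp\Big(\int_0^Th'\dif W_1-\frac12\|h'\|_{L^2}^2\Big).
\end{equation}
For $q<\infty$ and $h'$ in a bounded subset of $L^2(0,T)$, we have
\begin{equation}\label{CM2}
\|\cE_h-1\|_{L^q(\Omega)}\leq c_0\|h'\|_{L^2}.
\end{equation}

We now describe the setting of Section 3. Let $\cO\subset\mR^d$ be bounded and open, and write
$\|\cdot\|_q$ for the norm of $L^q(\cO)$. Let $\mX\subset\mH\simeq\mH^*\subset\mX^*$ be an evolution
triple with $\mX$ separable and reflexive, and with dual pairing $[\cdot,\cdot]_\mX$. Suppose that
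there are continuous embeddings $\mX\subset L^1(\cO)$ and $L^2(\cO)\subset\mH$. Let
$$
A:[0,T]\times\mX\to\mX^*,\qquad B:[0,T]\times\mX\to L_2(l^2,\mH)
$$
be Borel measurable. We assume that for some $p>1$ and $\lambda,\kappa>0$, and for all $t$ and
$u,v,w\in\mX$:
\begin{enumerate}[{\bf (H1)}]
\item (Hemicontinuity) $s\mapsto[w,A(t,u+sv)]_\mX$ is continuous.
\item (Weak monotonicity)
$$2[u-v,A(t,u)-A(t,v)]_\mX+\|B(t,u)-B(t,v)\|^2_{L_2}\leq\lambda\|u-v\|_\mH^2.$$
\item (Coercivity)
$2[u,A(t,u)]_\mX+\|B(t,u)\|^2_{L_2}\leq-\kappa\|u\|^p_\mX+\lambda(1+\|u\|^2_\mH)$.
\item (Boundedness) $\|A(t,u)\|_{\mX^*}\leq\lambda(1+\|u\|_\mX^{p-1})$.
\end{enumerate}
Let $u_0\in L^2(\cO)$, and let $g(t,\omega,x)$ be bounded and progressively measurable. By \cite{KR}
(see \cite[Theorem 4.2.4]{LR}), the equation
$$
\dif u=[A(t,u)+g]\dif t+B(t,u)\dif W,\qquad u(0)=u_0,
$$
has a unique continuous adapted $\mH$-valued solution $u=:S(u_0,g)$ such that
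\begin{equation}\label{energy}
\mE\int_0^T\big(\|u\|_\mH^2+\|u\|^p_\mX\big)\dif t<\infty .
\end{equation}
This quantity is bounded in terms of $\|u_0\|_\mH$, $\sup|g|$ and the data, and the solution is
strong if $g$ is a non-anticipating functional of $W$. We need two more assumptions.
\begin{enumerate}
\item[{\bf (H5)}] (Kato's inequality) If $u=S(u_0,g)$ and $v=S(v_0,\tilde g)$, then for almost all $t$
$$
\mE\|(u-v)^+(t)\|_1\leq\|(u_0-v_0)^+\|_1+\mE\int_0^t\!\!\int_\cO1_{\{u\geq v\}}(g-\tilde g)^+\dif x\dif s.
$$
\item[{\bf (H6)}] (One positive noise) The coefficient $\sigma(t,u):=B(t,u)(1,0,0,\cdots)$ of
$\dif W_1$ is a function on $\cO$ with $\kappa\leq\sigma(t,u)\leq\kappa^{-1}$.
\end{enumerate}

\section{Stochastic Evolution Equations with Continuous Reactions}

Let $f:[0,T]\times\cO\times\mR\to\mR$ be Borel measurable, and consider
\begin{equation}\label{Eq1}
\dif u=[A(t,u)+f(t,\cdot,u)]\dif t+B(t,u)\dif W,\qquad u(0)=u_0\in L^2(\cO).
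\end{equation}
A solution is a process with $u=S(u_0,f(u))$, where $f(u)$ stands for $f(t,x,u(t,x))$. We assume:
\begin{enumerate}
\item[{\bf (HC)}] $|f|\leq K$ and $|f(t,x,r)-f(t,x,r')|\leq\rho(|r-r'|)$, where $\rho$ is
non-decreasing and $\rho(0+)=0$.
\end{enumerate}

\begin{lemma}\label{l1}
Assume {\bf (H1)}-{\bf (H6)}, and let $\hat f$ satisfy {\bf (HC)} with $\rho(r)=Lr$, $L>0$. Then
Eq.(\ref{Eq1}) with reaction $\hat f$ has a strong solution $U$. If $u=S(u_0,g)$ and
$|g-\hat f(u)|\leq\delta\leq4K$, then
$$
\mE\int_0^T\|u-U\|_1\dif t\leq c_0\delta,
$$
where $c_0$ is independent of $L$.
\end{lemma}
\begin{proof}
By {\bf (H5)}, the map $g\mapsto\hat f(S(u_0,g))$ is a contraction, for the norm
$\mE\int_0^Te^{-2Lt}\|g\|_1\dif t$, on the non-anticipating functionals bounded by $K$. This gives $U$.

Set $h(t):=\delta t/\kappa$ and $U^\pm:=U(W\pm h)$. By Girsanov's theorem,
$$
U^\pm=S\big(u_0,\hat f(U^\pm)\pm\delta\kappa^{-1}\sigma(\cdot,U^\pm)\big).
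$$
On the set $\{u\geq U^+\}$ we have, by {\bf (H6)},
$$
g-\hat f(U^+)-\delta\kappa^{-1}\sigma(\cdot,U^+)\leq L(u-U^+).
$$
So {\bf (H5)} and Gronwall's inequality give $u\leq U^+$. In the same way $u\geq U^-$. These bounds
hold in particular for $u=U$. Hence, by (\ref{CM}), (\ref{CM2}) and (\ref{energy}),
$$
\mE\int_0^T\!\|u-U\|_1\dif t\leq\mE\int_0^T\!\!\int_\cO(U^+-U^-)
=\mE\Big((\cE_h-\cE_{-h})\int_0^T\!\!\int_\cO U\Big)\leq c_0\delta .
$$
\end{proof}

\begin{theorem}\label{th1}
Under {\bf (H1)}-{\bf (H6)} and {\bf (HC)}, Eq.(\ref{Eq1}) has a strong solution $u^f$, and pathwise
uniqueness holds. If $\tilde f$ also satisfies {\bf (HC)}, then
$$
\mE\int_0^T\|u^f-u^{\tilde f}\|_1\dif t\leq c_0\sup|f-\tilde f|,
$$
where $c_0$ does not depend on the moduli of continuity of $f$ and $\tilde f$.
\end{theorem}
\begin{proof}
Let $f_n$ be mollifications of $f$ in $r$. Then $\delta_n:=\sup|f_n-f|\to0$. Let $U_n$ be the strong
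solutions given by Lemma \ref{l1}. That lemma shows that
$\mE\int_0^T\|U_n-U_l\|_1\dif t\leq c_0(\delta_n+\delta_l)$, so $U_n$ converges in $L^1$ to some $\bar u$.
Then $f_n(U_n)\to f(\bar u)$ in $L^1$, and {\bf (H5)} gives $\bar u=S(u_0,f(\bar u))$.

If $\tilde u$ is any solution with reaction $\tilde f$, Lemma \ref{l1} with $g=\tilde f(\tilde u)$ gives
$$
\mE\int_0^T\|\tilde u-U_n\|_1\dif t\leq c_0\big(\sup|f-\tilde f|+\delta_n\big).
$$
Letting $n\to\infty$ proves the estimate, and the case $\tilde f=f$ is the uniqueness.
\end{proof}

\section{Porous Medium Equations with Bounded Forcing}

In this section and the next, $m\geq2$ and $u_0\in C^2(\mT)$ are fixed, and $Q:=[0,T]\times\mT$.
Let $g:Q\to[-K,K]$ be measurable, and let $\zeta$ be a real path with $\zeta(0)=0$ and finite
$\frac13$-H\"older seminorm $[\zeta]$. We study the deterministic equation
\begin{equation}\label{det}
\p_tw=\Delta u^{[m]}+g,\qquad u=w+\zeta,\qquad w(0)=u_0.
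\end{equation}
A \emph{weak solution} is a bounded measurable $u$ such that, for all smooth $\varphi$ with
$\varphi(T)=0$,
$$
\int_Q\big((u-\zeta)\p_t\varphi+u^{[m]}\Delta\varphi+g\varphi\big)+\int_\mT u_0\varphi(0)=0.
$$
There is at most one. Indeed, if $u,v$ are weak solutions and
$Z(t):=\int_0^t(u^{[m]}-v^{[m]})\dif s$, then $u-v=\Delta Z$, and therefore
$\int_Q(u-v)(u^{[m]}-v^{[m]})=-\frac12\|\nabla Z(T)\|_2^2\leq0$.

For $n\geq1$ set $a_n(r):=m(r^2+n^{-2})^{(m-1)/2}$. Since $m\geq2$, this function is convex. It
satisfies $a_n(cr)\leq c^{m-1}a_n(r)$ for $c\geq1$. For H\"older continuous $g$, the equation
\begin{equation}\label{reg}
\p_tw=\Div(a_n(u)\nabla u)+g,\qquad u=w+\zeta,\qquad w(0)=u_0,
\end{equation}
has a unique solution $w\in C(Q)\cap C^{1,2}((0,T]\times\mT)$, by the classical theory of uniformly
parabolic equations (cf. \cite{Li}). We call $u$ a \emph{regular solution}. The maximum principle gives
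\begin{equation}\label{max}
|w|\leq\|u_0\|_\infty+Kt,\qquad |w(t)-u_0|\leq C_0t,
\end{equation}
where $C_0$ depends on $\zeta$ only through a bound for $\sup_{[0,t]}|\zeta|$, and not on $n$ or $g$.
For the second estimate, note that at a spatial maximum of $w-u_0$ we have
$\p_tw\leq a_n(u)\Delta u_0+a_n'(u)|\nabla u_0|^2+K$, and argue similarly at a minimum.

The next lemma is De Giorgi's alternative. We put $Q_r:=(-r^2,0]\times B_r$.

\begin{lemma}\label{l2}
For each $N\geq1$ there are $\theta,r_0\in(0,1/2)$ with the following property. Let $y$ be a
continuous weak solution of $\p_ty=\Div(A\nabla y)+g$ in $Q_1$, where
$$
0\leq y\leq1,\quad|g|\leq\theta,\quad0\leq A\leq N,\quad A\geq1/N\mbox{ on }\{y\geq3/5\}.
$$
Then $\osc_{Q_{r_0}}y\leq1-\theta$.
\end{lemma}
\begin{proof}
Let $l\in[7/10,4/5]$ and $y_l:=(l-y\vee\frac35)^+$. Let $\chi$ be a cutoff function vanishing on the
parabolic boundary of $Q_1$. Testing with $(l-y)^+\chi^2$ gives
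\begin{multline*}
\sup_t\int y_l^2\chi^2+\iint|\nabla(y_l\chi)|^2\\
\leq C\big(1+\|\nabla\chi\|_\infty^2+\|\p_t\chi\|_\infty\big)\,\big|\{y<l\}\cap\{\chi\neq0\}\big|.
\end{multline*}
Let $Y_j$ be the measure of $\{y<(7+2^{-j})/10\}\cap Q_{(1+2^{-j})/2}$. The parabolic Sobolev
inequality yields $Y_{j+1}\leq C^{j+1}Y_j^{1+2/d}$. So there is $\nu=\nu(d,N)>0$ such that
$Y_0\leq\nu$ implies $y\geq7/10$ on $Q_{1/2}$.

Suppose that $Y_0>\nu$. The function $\frac15-(y-\frac45)^++\theta(t+1)$ is a non-negative
supersolution of the uniformly parabolic operator $\p_t-\Div((A\vee N^{-1})\nabla)$, and it is at
least $1/5$ on a set of measure $\nu$. By Moser's weak Harnack inequality (cf. \cite[Chapter VI]{Li})
it is at least $c$ on $Q_{r_0}$, where $c\in(0,1/5)$ and $r_0\in(0,1/2)$ depend only on $d,N$.
Thus $y\leq1+\theta-c$ on $Q_{r_0}$, and we take $\theta=c/2$.
\end{proof}

\begin{lemma}\label{l3}
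There is $\gamma=\gamma(d,m)\in(0,1)$ with the following property. Let $s,R,\delta>0$ and
$1\leq q<\infty$. Every regular solution with $[\zeta]\leq R$ satisfies
$$
\|u\|_{C^\gamma([s,T]\times\mT)}\leq C_{s,R},\qquad
\int_s^T\!\!\int_\mT1_{\{|u|\geq\delta\}}|\Div(a_n(u)\nabla u)|^q\leq C_{s,R,\delta,q},
$$
with constants independent of $n$ and $g$.
\end{lemma}
\begin{proof}
Take $\theta,r_0$ from Lemma \ref{l2} for $N=121^{m-1}$, and choose $r_1>0$ with
$2^{m-1}r_1^2\leq r_0^2\wedge\frac18$. Fix $(t_0,x_0)$ with $t_0\geq s$, put $\bar u:=u(t_0,x_0)$, and define
\begin{gather*}
\omega_j:=(1+2\|u_0\|_\infty+2KT)(1-\theta)^j,\qquad A_j:=a_n(|\bar u|+\omega_j),\\
\rho_j:=\rho_0r_1^j,\qquad\tau_j:=\rho_j^2/A_j,\qquad Q^j:=(t_0-\tau_j,t_0]\times B_{\rho_j}(x_0).
\end{gather*}
Since $A_j\leq2^{m-1}A_{j+1}$ and $A_0\geq1$, we have $\tau_{j+1}\leq r_0^2\tau_j$ and
$\tau_j\leq\rho_0^28^{-j}$. Also $\omega_j\geq2^{-j}$. So we can fix $\rho_0=\rho_0(s,R)$ such that
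$\tau_0<s$, and $R\tau_j^{1/3}\leq\omega_j/40$ and $K\tau_j\leq\theta\omega_j$ for all $j$.

We claim that $\osc_{Q^j}w\leq\omega_j$. For $j=0$ this follows from (\ref{max}). Assume it for $j$,
and rescale $y:=(w-\inf_{Q^j}w)/\omega_j$ to $Q_1$. It solves an equation as in Lemma \ref{l2} with
$A=a_n(u)/A_j$. On $Q^j$ we have $|u-\bar u|\leq2\omega_j$, so $A\leq2^{m-1}$. Where
$|u|\geq\omega_j/40$, we have $|\bar u|+\omega_j\leq121|u|$, so $A\geq1/N$. At the remaining points
$|w+\zeta(t_0)|<\omega_j/20$, so $y$ lies in a fixed interval of length $1/10$. This interval misses
$[3/5,1]$ or $[0,2/5]$. Hence Lemma \ref{l2} applies to $y$ or to $1-y$, and the claim follows for
$j+1$. Since $\tau_j\geq\rho_j^2/A_0$ and $A_0\leq C_R$, the H\"older estimate is proved.

By this estimate, each point of $[s,T]\times\mT$ with $|u|\geq\delta$ has a relative neighbourhood of
fixed size in which $|u|\geq\delta/2$. There $a_n(u)$ is H\"older continuous and bounded below,
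uniformly in $n$. The interior gradient estimate for divergence form equations with H\"older
coefficients and bounded right hand side (cf. \cite[Chapter IV]{Li}) bounds $\nabla w$. Then
$\p_tw-a_n(u)\Delta w=a_n'(u)|\nabla w|^2+g$ is bounded, and the interior $W^{1,2}_q$-estimate
(cf. \cite[Chapter VII]{Li}) bounds $\p_tw$ in $L^q$. A covering argument gives the second estimate.
\end{proof}

\begin{remark}\label{r1}
By (\ref{max}) and Lemma \ref{l3}, the regular solutions for a given $\zeta$ form a relatively compact
subset of $C(Q)$. If $n\to\infty$ and $g_n\to g$ in $L^1(Q)$, every limit point is a weak solution of
(\ref{det}). So (\ref{det}) has a unique weak solution, denoted by $S[g,\zeta]$, and the regular
solutions converge to it uniformly. For the same reason, $\{S[g,\zeta]:|g|\leq K\}$ is relatively
compact in $C(Q)$, and $g\mapsto S[g,\zeta]$ is continuous from $L^1(Q)$ to $C(Q)$ on $\{|g|\leq K\}$.
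\end{remark}

\section{Stochastic Porous Medium Equations with Measurable Reactions}

\begin{definition}\label{d1}
A progressively measurable random field $u$ is called a solution of Eq.(\ref{porous}) if, almost
surely, it is a weak solution of (\ref{det}) with $g=f(u)$ and $\zeta=W$.
\end{definition}

For small $\e>0$ set
$$
h(t):=\e^{-1/4}(t\wedge\e)+\e t,\qquad J:=\lfloor\e^{-1/4}\rfloor .
$$
Then $\|h'\|_{L^2}\leq c_0\e^{1/4}$. For an integer $j$ with $|j|\leq J$, we have
$\|jh'\|_{L^2}\leq c_0$, $|jh|\leq1$ on $[0,\e]$, and $|jh'|\leq1$ on $(\e,T]$. Let $\cC_j$ be the
class of fields $u=S[g,W+jh]$, where $g$ is progressively measurable and $|g|\leq K$. For such $u$
and a bounded Borel function $F$, define the \emph{defect}
$$
\sD_F(u):=\mE\int_Q|g-F(u)| .
$$
Thus, if $|f|\leq K$, the solutions of Eq.(\ref{porous}) are the $u\in\cC_0$ with $\sD_f(u)=0$.
Let $\tau_R$ be the first time at which the $\frac13$-H\"older seminorm of $W$ on $[0,t]$ reaches $R$,
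with $\inf\emptyset=T$. Then $P(\tau_R<T)\to0$ as $R\to\infty$.

The following strict comparison theorem is the central step.

\begin{theorem}\label{comp}
For every sufficiently small $\e>0$ there exist $\eta,C_\e>0$ with the following property. For every
Borel $F$ with $|F|\leq K$, every $-J\leq j<J$, and all $u\in\cC_j$ and $v\in\cC_{j+1}$,
\begin{equation}\label{key}
P\Big(\min_{[\e,T]\times\mT}(v-u)<\eta\Big)\leq\e+C_\e\big(\sD_F(u)+\sD_F(v)\big).
\end{equation}
\end{theorem}
\begin{proof}
The proof has five steps. Let $g,\tilde g$ be the forcing terms of $u,v$.

{\it (Step 1: reductions)}

It suffices to treat smooth $F$. Indeed, a Borel $F$ can be approximated by smooth functions bounded
by $K$ in $L^1$ of the finite measure $E\mapsto\mE\int_Q(1_E(u)+1_E(v))$. Next, we mollify
$g,\tilde g$ in $(t,x)$, using only past values in time. By Remark \ref{r1} it then suffices to prove
(\ref{key}) for the regular solutions, with constants independent of the mollification and of all
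large $n$. We write $a:=a_n$. For $t>\e$ we have
$$
\dif u=(\alpha+g+j\e)\dif t+\dif W,\qquad \dif v=(\tilde\alpha+\tilde g+(j+1)\e)\dif t+\dif W,
$$
where $\alpha:=\Div(a(u)\nabla u)$ and $\tilde\alpha:=\Div(a(v)\nabla v)$. Below, $u,g,\alpha$ are
evaluated at $(t,x)$, while $v,\tilde g,\tilde\alpha$ are evaluated at $(t,x')$, and $z:=x-x'$.

Choose $R$ with $P(\tau_R<T)\leq\e/4$. For small $\e$ we also have
$P(\sup_{[0,\e]}|W|>1)\leq\e/4$. We work on the $\cF_\e$-measurable event
$$
\Omega_0:=\Big\{\sup_{[0,\e]}|W|\leq1,\ \tau_R>\e\Big\}.
$$
On this event, (\ref{max}) shows that for small $\e$
\begin{equation}\label{start}
v-u\geq\e^{3/4}-c_0\e\geq\e\qquad\mbox{if }t=\e\mbox{ and }|z|\leq2\e .
\end{equation}
On $[\e,\tau_R]$, the bounds (\ref{max}) and Lemma \ref{l3} hold for $u,v$ with deterministic constants,
as one sees by stopping the driving paths at $\tau_R$.

{\it (Step 2: the barrier and the correctors)}

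Set
$$
M:=(2K+2)T/\e,\qquad\varrho(t,z):=M\big(2\e-\e t/T-|z|\big),
$$
and let $\Sigma_t:=\{(x,x')\in\mT\times\mT:\varrho(t,x-x')\geq0\}$. Fix $\delta>0$ such that
\begin{equation}\label{delta}
100\,c_1M^2m(6\delta)^{m-1}\leq\e/(8K),
\end{equation}
where $c_1$ is the absolute constant in (\ref{cbound}) below, and let $n\geq1/\delta$.

The number $\eta$ is chosen last. In the rest of the proof, $C$ and $c$ are positive constants which
may depend on $\e,R,\delta$, but not on $\eta,n,j,F,g,\tilde g$. The symbol $o(1)$ refers to
$\eta\to0$ with the same uniformity, and all estimates are asserted for small $\eta$.

Fix a smooth function $b_0$ with $b_0=-1$ on $(-\infty,0]$, $b_0=5$ on $[1,\infty)$ and
$0\leq b_0'\leq7$. The barrier $b(t,z):=\eta b_0(\varrho(t,z)/\eta)$ is smooth, and
\begin{equation}\label{b}
\p_tb\leq0,\qquad|\nabla b|\leq7M,\qquad|\Delta b|\leq C/\eta .
\end{equation}
Put
$$
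\ell:=\sqrt\eta,\qquad k:=\lceil(\log\eta)^2\rceil,\qquad e(r):=\frac{k^2\eta}{\eta+|r|}.
$$
Let $\varpi$ be an even smooth probability density supported in $[-1,1]$, and
$\varpi_\ell:=\ell^{-1}\varpi(\cdot/\ell)$. Let $\Gamma$ be the function supported in $[-\ell,\ell]$
for which $\frac12\Gamma''$ is $\varpi_\ell$ minus the unit mass at $0$. Then $|\Gamma'|\leq1$ and
$|\Gamma|\leq\ell$. Define
$$
\psi_2(r):=r+(\Gamma*F)(r),\qquad\psi_1(r):=\psi_2(r)+(\Gamma*e)(r).
$$
The integral of $e$ over any interval of length $2\ell$ is at most $k^3\eta$. Therefore
\begin{equation}\label{psi}
\begin{gathered}
|\psi_i'-1|\leq3K\ell\leq\tfrac12,\qquad|\psi_1-\psi_2|\leq\eta/2,\qquad|\psi_1'-\psi_2'|\leq k^3\eta,\\
\tfrac12\psi_2''=\varpi_\ell*F-F,\qquad\tfrac12\psi_1''=\varpi_\ell*F-F-e+o(1).
\end{gathered}
\end{equation}
We shall study
$$
G(t,x,x'):=b(t,z)+\psi_1(u)-\psi_2(v)
$$
up to the stopping time
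$$
\tau:=\tau_R\wedge\inf\Big\{t\geq\e:\max_{\Sigma_t}G\geq\eta\Big\}.
$$
By (\ref{start}), $G<0$ on $\Sigma_\e$ at time $\e$. Where $\varrho\geq\eta$ we have $b=5\eta$, so (\ref{psi}) gives
\begin{equation}\label{gap}
v-u\geq2\eta\qquad\mbox{if }t\in[\e,\tau]\mbox{ and }\varrho\geq\eta .
\end{equation}

{\it (Step 3: the boundary of the shrinking ball)}

We claim that $u-v+\varrho<0$ whenever $t\in[\e,\tau]$ and $0\leq\varrho\leq\eta$. This is true at
$t=\e$. If it fails, consider the first time and a point at which $u-v+\varrho=0$. At this point
$u\leq v$, and $\varrho<\eta$ by (\ref{gap}).

Moving $x$ and $x'$ together gives $\nabla u=\nabla v=:\xi$ and $\Delta u\leq\Delta v$. Decreasing
$|z|$ gives $\xi\cdot z/|z|\geq M$. The difference $u-v$ is differentiable in time. We differentiate
it with $x$ fixed and with $z$ moving radially so that $\varrho$ stays constant. This gives
\begin{equation}\label{edge}
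0\leq\alpha-\tilde\alpha+g-\tilde g-\e-\frac\e T\,\xi\cdot\frac z{|z|}\leq\alpha-\tilde\alpha-2 .
\end{equation}
On the other hand, since $a$ is convex and $u\leq v$,
$$
\alpha-\tilde\alpha=a(u)\Delta u-a(v)\Delta v+(a'(u)-a'(v))|\xi|^2\leq a(u)\Delta u-a(v)\Delta v .
$$
If $\varrho=0$, then $u=v$ and the right hand side is non-positive. If $\varrho>0$, the maximum in
$(x,x')$ is interior. For each coordinate vector $\mathbf e$, we take the second derivative in the
direction $(\sqrt{a(u)}\,\mathbf e,\sqrt{a(v)}\,\mathbf e)$. Summing, we obtain
$$
a(u)\Delta u-a(v)\Delta v\leq\big(\sqrt{a(u)}-\sqrt{a(v)}\big)^2\frac{M(d-1)}{|z|}\leq C\eta .
$$
Both cases contradict (\ref{edge}), and the claim is proved.

Together with (\ref{gap}), it shows that for $t\in[\e,\tau]$
\begin{equation}\label{order}
u\leq v\mbox{ on }\Sigma_t,\qquad G\leq-\eta/2\mbox{ on }\p\Sigma_t .
\end{equation}

{\it (Step 4: the diffusion terms)}

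Let $H(s):=(s^+/\eta)^k$. Unless another argument is shown, $H',H''$ are evaluated at $G$. Take smooth
$\chi,\chi_1:\mR\to[0,1]$ such that $\chi=1$ on $[-\delta,\delta]$, $\chi=0$ outside
$[-2\delta,2\delta]$, $\chi_1=1$ on $[-3\delta,3\delta]$ and $\chi_1=0$ outside $[-4\delta,4\delta]$. Set
$$
\lambda_i:=1+\chi(\psi_i'-1),\qquad s_i:=\sqrt{\lambda_ia/\psi_i'},\qquad
\vartheta:=\frac{48\eta}k(K+e)\chi_1\leq1 .
$$
Fix $t\in[\e,\tau]$. We estimate
$$
I:=\int_{\Sigma_t}H'\big(\lambda_1(u)\alpha-\lambda_2(v)\tilde\alpha\big)\dif x\dif x'.
$$
By (\ref{order}), no boundary terms occur in the integrations by parts below. At a point where $G>0$,
consider the set
$$
\triangle:=\{(r,r'):r\leq u,\ r'\geq v,\ b+\psi_1(r)-\psi_2(r')\geq0\}.
$$
By (\ref{psi}) and (\ref{order}),
\begin{equation}\label{tri}
r\leq u\leq v\leq r'\leq r+11\eta\qquad\mbox{on }\triangle .
\end{equation}

Write $X:=\psi_1'(u)\nabla u$ and $Y:=\psi_2'(v)\nabla v$. Then $\nabla_xG=\nabla b+X$ and
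$\nabla_{x'}G=-\nabla b-Y$, so
\begin{align*}
I=&-\int H''\big(s_1(u)^2|X|^2+s_2(v)^2|Y|^2\big)
-\int H''\,\nabla b\cdot\big(s_1(u)^2X+s_2(v)^2Y\big)\\
&-\int H'\big(\lambda_1'(u)a(u)|\nabla u|^2-\lambda_2'(v)a(v)|\nabla v|^2\big).
\end{align*}
Where $G>0$, both $|\lambda_1'(u)|$ and $|\lambda_2'(v)|$ are at most $6(K+e(u))\chi_1(u)$, by
(\ref{psi}) and (\ref{tri}). Moreover $\lambda_i\psi_i'\geq1/4$, and $H'\leq2\eta H''/k$ because
$G\leq\eta$. So the last term is at most
$\int\vartheta(u)H''(s_1(u)^2|X|^2+s_2(v)^2|Y|^2)$. It follows that
\begin{equation}\label{I1}
\begin{split}
I\leq&-2\int(1-\vartheta(u))s_1(u)s_2(v)H''\,X\cdot Y\\
&-\int H''\,\nabla b\cdot\big(s_1(u)^2X+s_2(v)^2Y\big).
\end{split}
\end{equation}

For a continuous function $\phi(r,r')$ define
$$
\Lambda_\phi(z,u,v):=\int_{-\infty}^u\!\int_v^\infty\phi(r,r')
H''\big(b(t,z)+\psi_1(r)-\psi_2(r')\big)\psi_1'(r)\psi_2'(r')\dif r'\dif r .
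$$
It vanishes where $G\leq0$. We denote by $\nabla_z,\Delta_z$ its partial derivatives in the first
variable. The expressions $\Div_x(\nabla_z\Lambda_\phi)$, $\Div_{x'}(\nabla_z\Lambda_\phi)$ and
$\Div_{x'}(\p_u\Lambda_\phi\nabla u)$ have integral zero over $\Sigma_t$. Hence
\begin{align*}
\int\Delta_z\Lambda_\phi&=-\int\nabla_z\p_u\Lambda_\phi\cdot\nabla u
=\int\nabla_z\p_v\Lambda_\phi\cdot\nabla v\\
&=\int\phi(u,v)H''\,X\cdot Y .
\end{align*}
For $\phi=s_1(r)^2$ we have $\p_u\Lambda_\phi=s_1(u)^2\psi_1'(u)H'$. For $\phi=s_2(r')^2$ we have
$\p_v\Lambda_\phi=-s_2(v)^2\psi_2'(v)H'$. Thus (\ref{I1}) becomes
\begin{equation}\label{I2}
I\leq\int_{\Sigma_t}\Delta_z\Lambda_\phi,\qquad
\phi(r,r'):=\big(s_1(r)-s_2(r')\big)^2+2\vartheta(r)s_1(r)s_2(r').
\end{equation}
Since $\phi$ and the third and fourth derivatives of $H$ are non-negative,
\begin{equation}\label{I3}
\Delta_z\Lambda_\phi\leq\big(H''|\nabla b|^2+H'|\Delta b|\big)\max_\triangle\phi .
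\end{equation}

We now bound $\phi$ on $\triangle$. Let $\pi(r):=(r^2+n^{-2})^{1/2}$. Since $m\geq2$, on bounded sets
$$
\big(\sqrt{a(r)}-\sqrt{a(r')}\big)^2\leq C\big(\sqrt{\pi(r)}-\sqrt{\pi(r')}\big)^2
\leq C\Big(|r-r'|\wedge\frac{|r-r'|^2}{|r|+|r'|}\Big).
$$
By (\ref{tri}) this is at most $C\eta^2/(\eta+|u|)=C\eta e(u)/k^2$. The function $\lambda_2/\psi_2'$
has Lipschitz constant at most $C$, and it differs from $\lambda_1/\psi_1'$ by at most $Ck^3\eta$.
Furthermore $e(r)\leq12e(u)$, and $s_1(r)s_2(r')\leq4m(6\delta)^{m-1}$ wherever $\vartheta(r)\neq0$.
So, with an absolute constant $c_1$,
\begin{equation}\label{cbound}
\max_\triangle\phi\leq\frac{C\eta e(u)}{k^2}+Ck^6\eta^2+c_1m(6\delta)^{m-1}(K+e(u))\frac\eta k .
\end{equation}
If $\eta/2\leq G\leq\eta$, then $H''\leq2kH'/\eta$. By (\ref{b}), the first factor in (\ref{I3}) is then
at most $100M^2kH'/\eta$. Using (\ref{delta}) and (\ref{cbound}), we get
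\begin{equation}\label{I4}
\Delta_z\Lambda_\phi\leq\big(\e/4+e(u)\big)H'\qquad\mbox{if }\eta/2\leq G\leq\eta .
\end{equation}
If $G\leq\eta/2$, then $H'$, $H''$ and $\Delta_z\Lambda_\phi$ are all at most $Ck^2\eta^{-2}2^{-k}$.

{\it (Step 5: It\^o's formula and conclusion)}

Fix $q>8d/\gamma+4$, with $\gamma$ from Lemma \ref{l3}, and put
$$
Z:=|g-F(u)|+|\tilde g-F(v)|
+C\eta^{q/2}\big(|\alpha|^q1_{\{|u|\geq\delta\}}+|\tilde\alpha|^q1_{\{|v|\geq\delta\}}\big).
$$
By It\^o's formula, $\dif G=\mu\,\dif t+(\psi_1'(u)-\psi_2'(v))\dif W$, where
\begin{align*}
\mu={}&\p_tb+\psi_1'(u)(\alpha+g+j\e)-\psi_2'(v)(\tilde\alpha+\tilde g+(j+1)\e)\\
&+\tfrac12\psi_1''(u)-\tfrac12\psi_2''(v).
\end{align*}
Consider a point of $\Sigma_t$, $t\leq\tau$, with $G>0$. By (\ref{psi}) and (\ref{tri}),
$$
|\psi_1'(u)-\psi_2'(v)|\leq Ck^3\eta,\qquad|\varpi_\ell*F(u)-\varpi_\ell*F(v)|\leq C\eta/\ell=o(1).
$$
By Young's inequality,
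$$
|(\psi_1'-\lambda_1)(u)\alpha|\leq3K\ell|\alpha|1_{\{|u|\geq\delta\}}
\leq\e/8+C\eta^{q/2}|\alpha|^q1_{\{|u|\geq\delta\}},
$$
and the same holds for $v$. Hence
$$
\mu\leq\lambda_1(u)\alpha-\lambda_2(v)\tilde\alpha-\tfrac34\e-e(u)+o(1)+Z .
$$

We apply It\^o's formula to $H(G)$ and integrate over $\Sigma_t$. By (\ref{order}), the motion of
$\Sigma_t$ contributes nothing. We bound the terms containing $\lambda_i$ by (\ref{I2}). The drift of
$\int_{\Sigma_t}H(G)$ is then at most the integral of
$$
\Delta_z\Lambda_\phi+H'\big(-\tfrac34\e-e(u)+o(1)+Z\big)+Ck^6\eta^2H''.
$$
Where $G\geq\eta/2$, the last term is at most $Ck^7\eta H'=o(1)H'$, so by (\ref{I4}) the whole
expression is at most $H'Z$. Elsewhere it is at most $H'Z+Ck^2\eta^{-2}2^{-k}$. Up to time $\tau$ we have
$H'\leq k/\eta$, and the stochastic integral has a bounded integrand. So Lemma \ref{l3} yields
\begin{equation}\label{up}
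\mE\Big(1_{\Omega_0}\int_{\Sigma_\tau}H(G(\tau))\Big)
\leq\frac{Ck^2}{\eta^22^{k}}+\frac k\eta\big(C\eta^{q/2}+\sD_F(u)+\sD_F(v)\big).
\end{equation}

Let $\Omega_1\subset\Omega_0$ be the event that $G(\tau)=\eta$ at some point of $\Sigma_\tau$. By
Lemma \ref{l3}, (\ref{b}) and (\ref{psi}), $G(\tau)$ is $\gamma$-H\"older on $\mT\times\mT$ with constant
$C$. So $G(\tau)\geq\eta(1-1/k)$ on a ball of radius $c(\eta/k)^{1/\gamma}$ around that point. This ball
cannot meet $\p\Sigma_\tau$, by (\ref{order}), so it lies in $\Sigma_\tau$. Since $(1-1/k)^k\geq1/4$,
$$
\int_{\Sigma_\tau}H(G(\tau))\geq c\eta^{4d/\gamma}\qquad\mbox{on }\Omega_1 .
$$
The number $2^{-k}$ tends to zero faster than any power of $\eta$. By (\ref{up}) and the choice of $q$,
we can therefore fix $\eta$ so small that
$$
P(\Omega_1)\leq\e/2+C_\e\big(\sD_F(u)+\sD_F(v)\big).
$$
On $(\Omega_0\setminus\Omega_1)\cap\{\tau_R=T\}$ we have $\tau=T$. Now (\ref{gap}) with $z=0$ proves (\ref{key}).
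\end{proof}

For $u\in\cC_0$, let $\nu_u(E):=\mE\int_Q1_E(u)$ be its occupation measure. We next show that approximate
solutions spend little time in small sets. Near the degenerate level this is itself a consequence of
Theorem \ref{comp}.

\begin{lemma}\label{l4}
Let $f_n,f$ be Borel functions bounded by $K$, with $f_n\to f$ in $L^1_{\rm loc}(\mR)$. Let
$U_n=S[g_n,W]\in\cC_0$, where $g_n$ is a non-anticipating functional of $W$, and assume that
$\sD_{f_n}(U_n)\to0$. Then
\begin{equation}\label{ui}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}\sup_{|E|\leq\theta}\nu_{U_n}(E)=0,
\end{equation}
and $\sD_f(U_n)\to0$.
\end{lemma}
\begin{proof}
Fix a small $\e$ and let $U_n^j:=U_n(W+jh)\in\cC_j$ for $|j|\leq J$. By (\ref{CM}), (\ref{CM2}) and the
Cauchy-Schwarz inequality, for every Borel $F$ with $|F|\leq K$,
\begin{equation}\label{shift}
\sD_F(U_n^j)\leq c_0\sD_F(U_n)^{1/2}.
\end{equation}
We apply Theorem \ref{comp} with $F=f_n$. Outside an event of probability at most $J\e+o(1)$, as
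$n\to\infty$, we have $U_n^{j+1}\geq U_n^j+\eta$ on $[\e,T]\times\mT$ for all $0\leq j<J$. At each such
point, at most one of $U_n^0,\cdots,U_n^J$ lies in $E_\e:=(-\eta/2,\eta/2)$. So for some $j=j(n)$,
$$
\mE\int_Q1_{E_\e}(U_n^j)\leq\frac T{J+1}+\e+TJ\e+o(1)\leq c_0\e^{1/4}+o(1).
$$
Shifting back by (\ref{CM}), we obtain
\begin{equation}\label{zero}
\limsup_{n\to\infty}\nu_{U_n}(E_\e)\leq c_0\e^{1/8}.
\end{equation}

Now let $s,R,\delta>0$, and let $\varphi\geq0$ be continuous with compact support in $\{|r|>\delta\}$.
Define $\Psi$ by $\Psi''=2\varphi$ and $\Psi(0)=\Psi'(0)=0$. Then
$|\Psi'(r)|\leq2\|\varphi\|_{L^1}1_{\{|r|\geq\delta\}}$. For a regular solution $u$ driven by $W$,
It\^o's formula for $\Psi(u(t,x))$, together with (\ref{max}) and Lemma \ref{l3}, gives
$$
\mE\int_{s\wedge\tau_R}^{\tau_R}\int_\mT\varphi(u)\dif x\dif t\leq C_{s,R,\delta}\|\varphi\|_{L^1}.
$$
By Remark \ref{r1} this extends to all $u\in\cC_0$. Hence, for every Borel set $E$,
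$$
\nu_{U_n}(E)\leq\nu_{U_n}([-\delta,\delta])+s+TP(\tau_R<T)+C_{s,R,\delta}|E| .
$$
With (\ref{zero}) this proves (\ref{ui}). The measures $\nu_{U_n}$ are tight by (\ref{max}). Therefore
$\int|f_n-f|\dif\nu_{U_n}\to0$, and so $\sD_f(U_n)\to0$.
\end{proof}

We are ready for the main result of the paper.

\begin{theorem}\label{main}
Let $d\geq1$, $m\geq2$ and $u_0\in C^2(\mT)$, and let $f:\mR\to\mR$ be bounded and Borel measurable.
\begin{enumerate}[(i)]
\item Eq.(\ref{porous}) has a strong solution $u^f$, which is continuous on $[0,T]\times\mT$.
\item Pathwise uniqueness holds among all solutions in the sense of Definition \ref{d1}.
\item If $f_n$ are uniformly bounded Borel functions and $f_n\to f$ in $L^1_{\rm loc}(\mR)$, then
$\sup_Q|u^{f_n}-u^f|\to0$ in probability.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $K\geq1$ bounding all the reactions involved.

(Approximation) Let $\hat f_n$ be mollifications of $f$. For an integer $l\geq1$ define $U=S[g,W]$
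step by step through $g(t,x):=\hat f_n(U(\lfloor lt\rfloor/l,x))$. By the equicontinuity in
Remark \ref{r1} and dominated convergence, $\sD_{\hat f_n}(U)\to0$ as $l\to\infty$. Choosing $l=l(n)$ large,
we get non-anticipating functionals $U_n=S[g_n,W]$ with $\sD_{\hat f_n}(U_n)\to0$. By Lemma \ref{l4},
they satisfy (\ref{ui}) and $\sD_f(U_n)\to0$.

(Uniqueness) Let $u,u'\in\cC_0$ be given on an arbitrary stochastic basis, and put
$U_n^\pm:=U_n(W\pm h)$. By Theorem \ref{comp} with $F=f$ and by (\ref{shift}), both $u$ and $u'$ lie
between $U_n^-$ and $U_n^+$ on $[\e,T]\times\mT$, outside an event of probability at most
$$
4\e+2C_\e\big(\sD_f(u)+\sD_f(u')\big)+o(1),\qquad n\to\infty .
$$
On the other hand, by (\ref{CM}) and (\ref{CM2}),
$$
\Big|\mE\int_Q(\arctan U_n^+-\arctan U_n^-)\Big|\leq c_0\e^{1/4}.
$$
Combining these facts and letting $n\to\infty$, we arrive at
\begin{equation}\label{final}
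\mE\int_Q|\arctan u-\arctan u'|\leq c_0\e^{1/4}+c_0C_\e\big(\sD_f(u)+\sD_f(u')\big).
\end{equation}
For two solutions the defects vanish, and $\e\to0$ proves (ii).

(Existence) By (\ref{final}), $(U_n)$ is a Cauchy sequence in measure on $\Omega\times Q$. For almost every
$\omega$ it stays in a compact subset of $C(Q)$. So it converges uniformly on $Q$, in probability, to a
continuous field $u$ adapted to $W$. For open sets $E$ we have $\nu_u(E)\leq\liminf_n\nu_{U_n}(E)$. Hence
$\nu_u$ is absolutely continuous, by (\ref{ui}). For each $l$,
\begin{align*}
\mE\int_Q|g_n-f(u)|\leq{}&\sD_f(U_n)+\int|f-\hat f_l|\dif(\nu_{U_n}+\nu_u)\\
&+\mE\int_Q|\hat f_l(U_n)-\hat f_l(u)| .
\end{align*}
We let $n\to\infty$ and then $l\to\infty$, using (\ref{ui}) and tightness. This shows that
$g_n\to f(u)$ in $L^1(\Omega\times Q)$. By Remark \ref{r1}, $u=S[f(u),W]$, which proves (i).

(Stability) Lemma \ref{l4}, applied to the solutions $u^{f_n}$, gives $\sD_f(u^{f_n})\to0$. By
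(\ref{final}), $u^{f_n}\to u^f$ in measure. The compactness in $C(Q)$ then gives (iii).
\end{proof}

\begin{remark}
The proof of Theorem \ref{comp} uses the invariance of Eq.(\ref{porous}) under translations in $x$, the
convexity of $|r|^{m-1}$, and the fact that $f$ depends on $u$ only. The regularity of $u_0$ provides the
initial gap (\ref{start}). We do not treat measurable reactions for $m<2$, for Dirichlet boundary
conditions, or for rough initial values. Continuous reactions in these situations are considered in the
next section.
\end{remark}

\section{Applications}

We verify the hypotheses of Theorem \ref{th1} for two classes of equations in a smooth bounded domain
$\cO\subset\mR^d$. In both, $u_0\in L^2(\cO)$ and $f$ satisfies {\bf (HC)}.

\subsection{Porous Medium Equations in Bounded Domains}

Let $m>0$ be such that $L^{m+1}(\cO)\subset W^{-1,2}(\cO)$. This always holds for $m\geq1$. Let
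$\kappa\leq\sigma(x)\leq\kappa^{-1}$, and take
$$
\mX:=L^{m+1}(\cO),\qquad\mH:=W^{-1,2}(\cO),\qquad A(u):=\Delta u^{[m]},\qquad B\dif W:=\sigma\dif W_1 .
$$
Conditions {\bf (H1)}-{\bf (H4)} are standard (cf. \cite{LR} \cite{Zh}), and {\bf (H6)} is clear.

For {\bf (H5)}, we argue for each continuous path $\zeta$ with $\zeta(0)=0$. Let $u,v$ be the variational
solutions with noise $\sigma\dif\zeta$ and bounded forcing terms $g,\tilde g$. If $\zeta$ is smooth, they solve
the deterministic porous medium equation with forcing terms $g+\sigma\zeta'$ and $\tilde g+\sigma\zeta'$.
The classical $T$-accretivity in $L^1$ (cf. \cite[Chapter 10]{Va}) then gives
\begin{equation}\label{kato}
\|(u-v)^+(t)\|_1\leq\|(u_0-v_0)^+\|_1+\int_0^t\!\!\int_\cO1_{\{u\geq v\}}(g-\tilde g)^+\dif x\dif s .
\end{equation}
For general $\zeta$, take smooth $\zeta_n\to\zeta$ uniformly with $\zeta_n(0)=0$, and let $u_n,v_n$ be the
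corresponding solutions. The energy identity in $\mH$ for $u_n-u-\sigma(\zeta_n-\zeta)$ yields
$$
\int_0^T\!\!\int_\cO(u_n^{[m]}-u^{[m]})(u_n-u)
\leq\kappa^{-1}\|\zeta_n-\zeta\|_\infty\int_0^T\!\!\int_\cO|u_n^{[m]}-u^{[m]}| .
$$
Thus $u_n$ is bounded in $L^{m+1}$, and the left hand side tends to zero. By strict monotonicity,
$u_n\to u$ almost everywhere along a subsequence, and likewise $v_n\to v$. Since
$\limsup_n1_{\{u_n\geq v_n\}}\leq1_{\{u\geq v\}}$, Fatou's lemma gives (\ref{kato}) for almost all $t$.
Taking expectations proves {\bf (H5)}.

Consequently, Eq.(\ref{dirichlet}) has a pathwise unique strong solution. For instance, one may take
$u_0=0$ and $f(r)=|r|^\gamma\wedge1$ with any $\gamma\in(0,1)$.

\subsection{Reaction Diffusion Equations with Multiplicative Noise}

Let $p>1$, and consider
\begin{equation}\label{rea}
\left\{\begin{array}{l}
\dif u=\big[\Div a(t,x,\nabla u)+f(t,x,u)\big]\dif t+\sum_{j\geq1}\sigma_j(t,x,u)\dif W_j(t),\\
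u|_{\p\cO}=0,\quad u(0)=u_0 .
\end{array}\right.
\end{equation}
The coefficients are Borel measurable, and $\xi\mapsto a(t,x,\xi)$ is continuous and monotone. For some
$\kappa,L>0$ we assume
\begin{gather*}
a(t,x,\xi)\cdot\xi\geq\kappa|\xi|^p-L,\qquad|a(t,x,\xi)|\leq L(1+|\xi|^{p-1}),\\
\|\sigma(t,x,r)-\sigma(t,x,r')\|_{l^2}\leq L|r-r'|,\qquad\|\sigma(t,x,0)\|_{l^2}\leq L,
\end{gather*}
and $\kappa\leq\sigma_1\leq\kappa^{-1}$. With $\mX:=W^{1,p}_0(\cO)\cap L^2(\cO)$ and $\mH:=L^2(\cO)$,
conditions {\bf (H1)}-{\bf (H4)} and {\bf (H6)} are immediate.

For {\bf (H5)}, choose convex $\Phi_\delta\in C^2(\mR)$ with $\Phi_\delta=0$ on $(-\infty,0]$,
$\Phi_\delta'=1$ on $[\delta,\infty)$ and $\Phi_\delta''\leq2/\delta$. Let $y:=u-v$. We use It\^o's formula for
$\int_\cO\Phi_\delta(y)\dif x$ (cf. \cite{Pa}). The contribution of the operator is
$$
-\int_\cO\Phi_\delta''(y)\big(a(t,x,\nabla u)-a(t,x,\nabla v)\big)\cdot\nabla y\,\dif x\leq0,
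$$
and the It\^o correction is at most $L^2\delta|\cO|$. Therefore
$$
\mE\int_\cO\Phi_\delta(y(t))\dif x\leq\|y(0)^+\|_1
+\mE\int_0^t\!\!\int_\cO1_{\{y\geq0\}}(g-\tilde g)^+\dif x\dif s+L^2\delta|\cO|t .
$$
Letting $\delta\downarrow0$ gives {\bf (H5)}. So Theorem \ref{th1} applies, and Eq.(\ref{rea}) has a pathwise
unique strong solution.

\end{document}
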